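\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\F}{\mathcal{F}_\beta}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ho}{\mathring{h}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Capillary local minimizers via axial symmetry]{Capillary local minimizers in a half-space or a ball: a short proof via axial symmetry}
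\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Xia and Zhang: in a half-space or a ball, the interface of a volume-constrained local minimizer of the capillary energy is spherical or flat. In the dimensions $n\ge4$, where singularities are an issue, we show directly from the area formula that every local minimizer is a set of revolution. The classification then follows from a first integral, without boundary regularity theory or analysis on singular hypersurfaces. For $n\le3$ the interface is known to be smooth, and we include the known smooth argument.
\end{abstract}

\maketitle

\section{Introduction}

In Gauss' model of capillarity, a weightless liquid filling a region $E$ of a container $\Om\subset\R^n$ has the free energy
\[
\F(E)=P(E;\Om)-\beta P(E;\p\Om),\qquad \beta=\cos\theta,\quad 0<\theta<\pi .
\]
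Here $E\subset\Om$ has finite volume and finite perimeter. The first term measures the interface $M=\overline{\p E\cap\Om}$, and the second the wetted part of the wall.

When $\Om$ is a ball or a half-space, the smooth stable equilibria were classified by Wang-Xia \cite{WX19} and by Souam \cite{Sou21}, respectively; see also \cite{AS16}. Both proofs insert test functions coming from a Minkowski formula into the stability inequality of Ros-Souam \cite{RS97}. Local minimizers are smooth for $n=3$ by a theorem of Taylor \cite{Tay77}. In higher dimensions the general theory of De Philippis-Maggi \cite{DM15,DM17} allows a singular set.

\begin{definition}\label{def}
A set of finite perimeter $E\subset\Om$ with $0<|E|<|\Om|$ is called a \emph{local minimizer} if there is $\delta>0$ such that $\F(E)\le\F(F)$ whenever $F\subset\Om$ has finite perimeter, $|F|=|E|$ and $|F\Delta E|<\delta$.
\end{definition}

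Our purpose is to give a simpler proof of the main result of Xia-Zhang \cite{XZ21}.

\begin{theorem}\label{main}
Let $n\ge2$, let $\Om$ be the half-space $\R^n_+=\{x_n>0\}$ or the unit ball $\B^n$, and let $E$ be a local minimizer. Then, after $E$ is changed on a null set, $M=\overline{S\cap\Om}$ for a single sphere or hyperplane $S$, and the contact angle is $\theta$ at every point of $S\cap\p\Om$. Thus $M$ has no singularities.
\end{theorem}

The statement includes the case of a sphere $S\subset\Om$, where there is no contact.

Following Sternberg-Zumbrun \cite{SZ98}, Xia-Zhang carry the smooth proofs across the singular set. They construct cut-off functions and extend the divergence theorem, the stability inequality and the Minkowski formulas to singular hypersurfaces. This rests on $\Hm^{n-3}(\operatorname{sing}M)=0$ up to the wall, on an $L^2$ bound for the curvature, and on growth estimates for $M$ and $M\cap\p\Om$, all from \cite{DM15,DM17}. Their later Alexandrov-type theorem in the half-space \cite{XZ23} also works with singular hypersurfaces.

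For $n\ge4$ we need none of this, and we do not use the smooth classification either. First, we choose an axis about which $E$ is balanced, and deform $E$ by the same M\"obius map on each of the $(n-2)$-spheres around that axis. The second variations of $n-1$ such deformations add up to
\[
-\int_{\p^*E\cap\Om}\tau\,(n-4+\tau)\,d\Hm^{n-1},
\]
where $\tau$ is the squared length of the part of the normal tangent to these spheres. Hence $\tau=0$, and $E$ is a set of revolution. This step uses no regularity at all. Second, we apply the same conclusion to a polarization of $E$, and find that every profile curve of $E$ reaches the axis. Third, Delaunay's first integral shows that such a curve is a circle or a line. Only classical interior regularity is needed in the last two steps.

For $n=3$ the integrand above has the wrong sign. For $n\le3$ we therefore quote the smoothness of $M$, as \cite{XZ21} does, and write out a condensed form of the arguments of \cite{WX19,Sou21}. We claim no novelty for that part. The extension to wedges in \cite{XZ21} is not considered here.

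Summing second variations over the conformal fields of a sphere goes back to Lawson-Simons \cite{LS73}. Li-Xiong \cite{LX18} used the conformal fields of the ball to prove instability of capillary hypersurfaces under a hypothesis on the center of mass. The work closest to our first step is that of Kalaj \cite{Kal26} on isoperimetric regions in rank-one symmetric spaces. He centers a set at its geometric median, and shows that its normal is radial by summing second derivatives of the area Jacobians of radial stretches. We use the same scheme, with a median axis in place of a point and with angular maps, which preserve the container. For polarization see Brock-Solynin \cite{BS00}, and for the first integral see Hsiang \cite{Hsi82}.

Section~\ref{sec:pre} collects the background. Section~\ref{sec:sym} proves the axial symmetry. Theorem~\ref{main} is proved for $n\ge4$ in Section~\ref{sec:high} and for $n\le3$ in Section~\ref{sec:low}.

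\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
From now on $\Om$ is $\R^n_+$ or $\B^n$. We write $N$ for its outer unit normal, and $\nu$ for the outer unit normal of $E$ on the reduced boundary $\p^*E$. Sets are identified up to null sets and normalized so that $\p E=\overline{\p^*E}$. Where $M$ is smooth, $h(X,Y)=\ip{\nabla_X\nu}{Y}$ is its second fundamental form, $H=\operatorname{tr}h$, and $\kappa=H/(n-1)$.

An \emph{axis} is a line $\ell$ meeting $\p\Om$ orthogonally: a vertical line for $\R^n_+$, and a line through the origin for $\B^n$. The group $G_\ell\cong SO(n-1)$ of rotations about $\ell$ preserves $\Om$. Given $\ell$, we use cylindrical coordinates
\[
x=(t\omega,z),\qquad t=\dist(x,\ell),\quad \omega\in\Sph^{n-2},\quad z\in\R .
\]

\subsection{Sets of finite perimeter}
Our reference is \cite{Mag12}. If $\Phi$ is a bi-Lipschitz homeomorphism of $\R^n$, then $\Phi(E)$ has finite perimeter and $\p^*\Phi(E)=\Phi(\p^*E)$ up to $\Hm^{n-1}$-null sets. Its area is obtained by integrating $|\det D\Phi|\,|(D\Phi)^{-T}\nu|$ over $\p^*E$. We use this only for maps which are smooth off an axis; see also \cite[Section 2.2]{DM15}.

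\begin{remark}\label{open}
Let $E$ and $\delta$ be as in Definition~\ref{def}. If $F\subset\Om$ satisfies $|F|=|E|$, $|F\Delta E|<\delta$ and $\F(F)\le\F(E)$, then $F$ is itself a local minimizer, with constant $\delta-|F\Delta E|$.
\end{remark}

Let $\Pi$ be an open half-space such that the reflection $\sigma$ in $\p\Pi$ preserves $\Om$. The \emph{polarization} of $E$ is
\[
E^\Pi=(E\cap\sigma E)\cup\big((E\cup\sigma E)\cap\Pi\big).
\]
It has the standard properties
\begin{equation}\label{pol}
E^\Pi\Delta E\subset E\Delta\sigma E,\qquad |E^\Pi|=|E|,\qquad \F(E^\Pi)\le\F(E).
\end{equation}
Indeed, replacing a smooth function $u$ by $\max(u,u\circ\sigma)$ in $\Pi$ and by $\min(u,u\circ\sigma)$ outside $\Pi$ does not change $\int|\nabla u|$. Mollifying $\chi_E$ and using lower semicontinuity, we get $P(E^\Pi)\le P(E)$. The function $\chi_E+\chi_E\circ\sigma$ is unchanged by polarization. Integrating it over $\Om$, and its trace over $\p\Om$, shows that the volume and the wetted area are unchanged.

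\subsection{Regularity results}
Local minimizers are almost-minimizers, by the volume-fixing argument of \cite[Example 21.3]{Mag12}. For $n\ge4$ we use only the following weak form of the interior regularity theorem.

\begin{theorem}[{\cite{GMT83}, \cite[Theorems 17.20, 21.8, 28.1]{Mag12}}]\label{interior}
If $E$ is a local minimizer, then $\p^*E\cap\Om$ is a smooth hypersurface, relatively open in $M$, on which $H$ is constant. Moreover $\Hm^{n-2}\big((M\cap\Om)\setminus\p^*E\big)=0$.
\end{theorem}

The next result is used only in Section~\ref{sec:low}.

\begin{theorem}[{\cite{Tay77}, \cite[Theorem 1.10]{DM15}, \cite[Theorem 1.5]{DM17}}]\label{taylor}
If $n\le3$ and $E$ is a local minimizer, then $M$ is a compact smooth hypersurface with boundary $\Gamma=M\cap\p\Om$, possibly empty, and $\ip\nu N=-\beta$ on $\Gamma$.
\end{theorem}

In both theorems, smoothness follows from $C^{1,\alpha}$ regularity by elliptic theory. Compactness in $\R^n_+$ follows from the density estimates \cite[Lemma 2.8]{DM15}.

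\section{Axial symmetry of local minimizers}\label{sec:sym}

In this section $n\ge4$ and $d=n-2$.

\begin{lemma}[Median axis]\label{median}
If $E\subset\Om$ and $0<|E|<\infty$, there is an axis for which $\int_E\omega\,dx=0$.
\end{lemma}

\begin{proof}
In $\B^n$, minimize $\int_E\angle(x,b)\,dx$ over $b\in\Sph^{n-1}$. In $\R^n_+$, write $x=(x',x_n)$ and minimize $\int_E(|x'-b|-|x'|)\,dx$ over $b\in\R^{n-1}$; this continuous function is asymptotic to $|E||b|$ at infinity. Take the axis through a minimum point $b$. In both cases the integrand is $1$-Lipschitz in $b$, and its gradient at the minimum point is $-\omega(x)$ for every $x$ off the axis. Differentiating under the integral gives the claim.
\end{proof}

Fix an axis $\ell$. For $i=1,\dots,d+1$, let $\phi^i_s$ be the flow of the field $e_i-\omega_i\omega$ on $\Sph^d$. The covariant derivative of this field is $-\omega_i\operatorname{Id}$. Hence $\phi^i_s$ is conformal, and its stretch factor $\lambda_i(s,\omega)$ satisfies $\p_s\log\lambda_i=-\omega_i\circ\phi^i_s$. In particular,
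\begin{equation}\label{lambda}
\p_s\log\lambda_i=-\omega_i,\qquad \p_s^2\log\lambda_i=-(1-\omega_i^2)\qquad\text{at }s=0 .
\end{equation}
Define
\[
\Phi^i_s(t\omega,z)=(t\phi^i_s(\omega),z).
\]
These maps are bi-Lipschitz, are smooth off $\ell$, and preserve $\Om$. They stretch the $d$ directions tangent to the orbits of $G_\ell$ by $\lambda_i$, and are isometric in the two orthogonal directions. So the volume Jacobian is $\lambda_i^d$, and the area Jacobian on a hyperplane with unit normal $\nu$ is
\[
J_i=\lambda_i^d\sqrt{1-\tau+\tau\lambda_i^{-2}},
\]
where $\tau\in[0,1]$ is the squared length of the component of $\nu$ tangent to the orbit.

\begin{lemma}\label{trace}
At $s=0$ we have $\sum_i\p_s^2J_i=-\tau(n-4+\tau)$ and $\sum_i\p_s^2(\lambda_i^d)=0$.
\end{lemma}

\begin{proof}
Write $J_i=j(\log\lambda_i)$ with $j(y)=e^{dy}\sqrt{1-\tau+\tau e^{-2y}}$. Then
\[
j'(0)=d-\tau,\qquad j''(0)=(d-\tau)^2+2\tau(1-\tau).
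\]
Since $\sum_i\omega_i^2=1$ and $\sum_i(1-\omega_i^2)=d$, \eqref{lambda} gives
\[
\sum_i\p_s^2J_i=j''(0)-d\,j'(0)=-\tau(d-2+\tau).
\]
The second identity is the case $\tau=0$.
\end{proof}

To correct volumes we fix $Z\in C_c^\infty(\Om\setminus\ell;\R^n)$ with $\int_E\Div Z=1$, and denote its flow by $\Psi_u$. Such a field exists when $0<|E|<|\Om|$, because $\chi_E$ is not constant on the connected open set $\Om\setminus\ell$.

\begin{proposition}\label{symmetry}
If $n\ge4$, every local minimizer is invariant under $G_\ell$ for some axis $\ell$.
\end{proposition}

\begin{proof}
Take the axis of Lemma~\ref{median} and put
\[
V^i(s,u)=|\Psi_u\Phi^i_s(E)|,\qquad F^i(s,u)=\F\big(\Psi_u\Phi^i_s(E)\big).
\]
These functions are smooth near $(0,0)$, since the derivatives of the Jacobians in $(s,u)$ are bounded uniformly in $x\notin\ell$. At $(0,0)$ we have $V^i_u=1$ and, by \eqref{lambda}, $V^i_s=-d\int_E\omega_i=0$. The number $\Lambda=F^i_u(0,0)$ does not depend on $i$.

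By the implicit function theorem, $V^i(s,u_i(s))=|E|$ for a smooth function $u_i$ with $u_i(0)=u_i'(0)=0$ and $u_i''(0)=-V^i_{ss}$. The corresponding sets tend to $E$ in $L^1$ as $s\to0$. So $F^i(s,u_i(s))$ has a local minimum at $s=0$, and
\[
F^i_{ss}-\Lambda V^i_{ss}\ge0\qquad\text{at }(0,0).
\]
Sum over $i$ and apply Lemma~\ref{trace}. The volume terms add up to zero. So do the wetting terms, because $\tau=0$ on $\p\Om$. What remains is
\[
-\int_{\p^*E\cap\Om}\tau(n-4+\tau)\,d\Hm^{n-1}\ge0 .
\]
Hence $\tau=0$ almost everywhere on $\p^*E$. This says that $\ip{Y}{D\chi_E}=0$ for every Killing field $Y$ generating rotations about $\ell$. So $\chi_E$ is invariant under the flows of these fields, which generate $G_\ell$.
\end{proof}

\section{Local minimizers in dimensions \texorpdfstring{$n\ge4$}{at least four}}\label{sec:high}

Let $E$ be a local minimizer, with axis $\ell$ as in Proposition~\ref{symmetry}. Each orbit off $\ell$ has positive $\Hm^{n-2}$-measure. By Theorem~\ref{interior}, $M$ is therefore smooth in $\Om\setminus\ell$. There it is generated by a smooth embedded \emph{profile curve} $\gamma$, possibly disconnected, which is relatively closed in the quadrant or half-disk
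\[
D=\{(t,z):t>0,\ (t\omega,z)\in\Om\}.
\]
Fix $o\in\ell\cap\p\Om$. The functions
\[
r=\dist(x,\p\Om),\qquad \xi=|x-o|
\]
are smooth coordinates on $D$. We call the level sets of $r$ \emph{leaves}. In $\Om$ they are horizontal hyperplanes or concentric spheres. In $D$ they are open arcs, with tangent $\p_\xi$.

\begin{lemma}\label{sign}
The function $\ip{\nu}{\p_\xi}$ does not take both signs on $\gamma$.
\end{lemma}

\begin{proof}
Otherwise there are orbits $O_1,O_2\subset M\cap\Om\setminus\ell$, with open neighborhoods $U_1,U_2$, and smooth functions $\xi_1,\xi_2$ such that
\[
E=\{\xi<\xi_1(r)\}\ \text{ in }U_1,\qquad E=\{\xi>\xi_2(r)\}\ \text{ in }U_2 .
\]
Take a hyperplane containing $\ell$. Reflection in it preserves every orbit, and hence $E$. Move it slightly off $o$, by a rotation about the origin for $\B^n$ or by a horizontal translation for $\R^n_+$. Let $\Pi$ be the side containing $o$, and $\sigma$ the reflection in $\p\Pi$. If the motion is small, then
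\[
\sigma\ell\ne\ell,\qquad \sigma O_k\subset U_k\ \ (k=1,2),\qquad |E\Delta\sigma E|<\delta .
\]
By \eqref{pol} and Remark~\ref{open}, $E^\Pi$ is a local minimizer. By Proposition~\ref{symmetry} it is invariant under $G_{\ell'}$ for some axis $\ell'$.

For $x\in\Pi\cap\Om$ we have $r(x)=r(\sigma x)$ and $\xi(x)\le\xi(\sigma x)$. It follows that
\[
E^\Pi=E\ \text{ in }U_1\cap\sigma U_1,\qquad E^\Pi=\sigma E\ \text{ in }U_2\cap\sigma U_2 .
\]
Thus each of the $(n-2)$-spheres $O_1$ and $\sigma O_2$ is a connected component of the intersection of $\p E^\Pi$ with a leaf. The connected group $G_{\ell'}$ preserves $\p E^\Pi$ and every leaf. So it preserves these two spheres, and hence their axes $\ell$ and $\sigma\ell$. But the only line invariant under $G_{\ell'}$ is $\ell'$. This contradicts $\sigma\ell\neq\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $n\ge4$]
\textbf{Step 1. $M$ consists of spherical or flat pieces.}
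Let $\gamma_i$ be a component of $\gamma$, parametrized by arc length. Since $\gamma_i'\perp\nu$ and $\nabla r\perp\p_\xi$, Lemma~\ref{sign} shows that $r$ is monotone along $\gamma_i$. In particular $\gamma_i$ is not a closed loop, as it would then lie in a leaf.

We claim that $\inf_{\gamma_i}t=0$. If not, $\gamma_i$ has finite length, because $E$ has finite perimeter. Its two ends then converge to points outside $D$ and off the axis, that is, to points where $r=0$. This is impossible, since $r$ is positive and monotone along $\gamma_i$.

Write $\nu=(\nu_t,\nu_z)$ and $\nu'=k\gamma_i'$, so that $H=k+(n-2)\nu_t/t$. Then
\[
(t^{n-2}\nu_t)'=Ht^{n-2}t'=(\kappa t^{n-1})'.
\]
So $t^{n-2}(\nu_t-\kappa t)$ is constant, and by the claim the constant is zero. Hence $\nu_t=\kappa t$ and $k=\kappa$, so $\nu-\kappa\gamma_i$ is a constant vector parallel to $\ell$. Thus $\gamma_i$ lies on a circle of radius $1/|\kappa|$ centered on $\ell$, or, if $\kappa=0$, on a line orthogonal to $\ell$. Such a circle or line meets $D$ in a connected set, in which $\gamma_i$ is open and closed. Therefore $\gamma_i$ generates all of $S_i\cap\Om\setminus\ell$, for a sphere or hyperplane $S_i$.

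A horizontal hyperplane in $\R^n_+$ has infinite area. So each $S_i$ either is a sphere contained in $\overline\Om$, or crosses $\p\Om$ transversally; in the second case we call $S_i\cap\overline\Om$ a \emph{cap}. There are finitely many $S_i$ of the first kind, since they all have the same area.

There is at most one cap. Indeed, two caps would give two points of $\gamma$ on one leaf near $\p\Om$. All intersections of $\gamma$ with this leaf are transversal, because distinct circles or lines orthogonal to $\ell$ cannot be tangent off $\ell$. At two consecutive intersections the leaf enters and leaves $E$, so $\ip{\nu}{\p_\xi}$ takes both signs, contrary to Lemma~\ref{sign}.

Since $\Hm^{n-1}(\ell)=0$, the set $M$ is the union of the finitely many pieces $\overline{S_i\cap\Om}$.

\textbf{Step 2. There are no tangencies.}
Suppose that two pieces meet, or that a piece other than the cap meets $\p\Om$. This can happen only at a point of $\ell$. Exactly two of the hypersurfaces $S_i$, $\p\Om$ pass through that point, since the spheres have equal radii, and these two are tangent there.

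Let $K_\ep$ be the thin region between them near that point, cut off by $t<\ep$. Its thickness is $O(\ep^2)$, and it lies either in $E$ or in $\Om\setminus E$. Each of its two faces has area $c_n\ep^{n-1}+O(\ep^{n+1})$ with $c_n>0$. Its lateral area is $O(\ep^n)$ and its volume is $O(\ep^{n+1})$. Passing from $E$ to $E\Delta K_\ep$ removes one face from the interface. The other face is either removed as well, or lies on $\p\Om$. Hence
\[
\F(E\Delta K_\ep)\le\F(E)-(1-|\beta|)c_n\ep^{n-1}+O(\ep^n).
\]
The flow $\Psi_u$ of Section~\ref{sec:sym} is supported away from $\ell$, and restores the volume at a cost $O(\ep^{n+1})$. For small $\ep$ this contradicts local minimality.

\textbf{Step 3. There is only one piece.}
By Step 2, the pieces other than the cap bound closed balls of equal radius, which are disjoint from one another, from the cap and from $\p\Om$. Translating these balls slightly and independently changes neither $|E|$ nor $\F(E)$. By Remark~\ref{open} and Proposition~\ref{symmetry}, the resulting set is invariant under some $G_{\ell'}$. This connected group preserves each piece. So $\ell'$ contains all the centers, and $\ell'=\ell$ if there is a cap.

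If there is a cap and a ball, we get a contradiction by moving the center of the ball off $\ell$. If there are two balls, we get one by moving their centers so that no axis contains both. Hence $M=\overline{S\cap\Om}$ for a single $S$, which either lies in $\Om$ or crosses $\p\Om$ transversally. In the second case, Young's law for smooth interfaces \cite[Theorem 19.8]{Mag12} gives the contact angle $\theta$.
\end{proof}

\section{Local minimizers in dimensions two and three}\label{sec:low}

Now $M$ is compact and smooth by Theorem~\ref{taylor}. The function $\zeta$ below is the one used in \cite{Sou21}, after Barbosa-do Carmo \cite{BdC84}. The functions $\varphi$ and $\psi$ are those of \cite{WX19}. Put
\[
m=n-1,\quad |\ho|^2=|h|^2-m\kappa^2,\quad L=\Delta_M+|h|^2,\quad w=\ip x\nu,\quad \rho=\tfrac12(1+|x|^2),
\]
where $\ho$ is the trace-free part of $h$. Since $H$ is constant, we have the standard identities
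\begin{equation}\label{basic}
\Delta_Mx=-H\nu,\qquad L\nu=0,\qquad Lw=H,\qquad \Delta_M\rho=m-Hw .
\end{equation}

Let $\mu$ be the outer conormal of $M$ along $\Gamma$. Then $N=\sin\theta\,\mu-\beta\nu$, and the outer conormal of the wetted region $W\subset\p\Om$ is $\bar\nu=\beta\mu+\sin\theta\,\nu$. Differentiating $\ip\nu N=-\beta$ along $\Gamma$ shows that $\mu$ is a principal direction, say $\p_\mu\nu=k\mu$. Set
\[
q=\frac{\beta k}{\sin\theta}\ \text{ for }\R^n_+,\qquad q=\frac{1+\beta k}{\sin\theta}\ \text{ for }\B^n,
\]
and call a smooth function $u$ on $M$ a \emph{Robin function} if $\p_\mu u=qu$ on $\Gamma$. Every smooth $u$ with zero mean is the normal speed of a volume-preserving variation, along which the second derivative of $\F$ is $-\int_MuLu+\int_\Gamma u(\p_\mu u-qu)$; see \cite{RS97}. Hence
\begin{equation}\label{stable}
\int_MuLu\le0\qquad\text{for every Robin function $u$ with }\int_Mu=0 .
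\end{equation}
Finally, since $\mu-\beta\bar\nu$ is parallel to $N$, the divergence theorem gives
\begin{equation}\label{first}
\int_M\Div_MX-\beta\int_W\Div_{\p\Om}X=H\int_M\ip X\nu,\qquad \int_WN=-\int_M\nu,
\end{equation}
for every smooth field $X$ tangent to $\p\Om$.

\begin{proof}[Proof of Theorem~\ref{main} for $n\le3$]
\textbf{Step 1. $M$ is umbilical if $\Om=\R^n_+$.}
Let $p=1-\beta\nu_n>0$. On $\Gamma$ we have $p=\sin^2\theta$ and $\p_\mu p=\beta k\sin\theta$. Also $\ip xN=0$ there, so $\p_\mu w=k\ip x\mu=qw$. Thus $p$, $w$ and $\zeta=p-\kappa w$ are Robin functions. By \eqref{first} with $X=x$ we have $\int_M\zeta=0$; in particular $\kappa\ne0$. By \eqref{basic}, $L\zeta=|\ho|^2$. Green's formula gives $\int_MwL\zeta=\int_M\zeta Lw=0$. So \eqref{stable} for $\zeta$ reads $\int_Mp|\ho|^2\le0$, and $\ho=0$.

\textbf{Step 2. $M$ is umbilical if $\Om=\B^n$.}
Consider the vector-valued functions
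\[
g=x+\beta\nu,\qquad f=wx-\rho\nu,\qquad \varphi=g-\kappa f .
\]
On $\Gamma$ we have $x=N$, $w=-\beta$, $\rho=1$, $\p_\mu w=k\sin\theta$ and $\p_\mu\rho=\sin\theta$. Hence
\[
g=\sin\theta\,\mu,\quad \p_\mu g=(1+\beta k)\mu,\quad f=-\sin\theta\,\bar\nu,\quad \p_\mu f=-(1+\beta k)\bar\nu ,
\]
so each $\varphi_i$ is a Robin function. The field $X=x_ix-\rho e_i$ is tangent to $\p\Om$, and its divergence along any hyperplane is $mx_i$. So \eqref{first} gives $\int_M\varphi_i=0$. By \eqref{basic},
\[
Lg=|h|^2x-H\nu,\qquad Lf=Hx-m\nu,\qquad L\varphi=|\ho|^2x .
\]
In $Lf$ the gradient terms cancel, because $\nabla^M\rho=x^T$, the tangential part of $x$, and $\nabla^Mw=\nabla_{x^T}\nu$. The function $\psi=w+\beta+\kappa(1-\rho)$ vanishes on $\Gamma$ and satisfies
\[
\Delta_M\psi=-|\ho|^2w,\qquad \ip\varphi x=|x^T|^2+w\psi .
\]
Summing \eqref{stable} over the $\varphi_i$ and integrating by parts, we obtain
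\[
0\ge\int_M|\ho|^2\ip\varphi x=\int_M\big(|\ho|^2|x^T|^2+|\nabla^M\psi|^2\big).
\]
So $x^T=0$ on the open set $\{\ho\ne0\}$. This set then lies locally on spheres centered at the origin, which are umbilical. It is therefore empty.

\textbf{Step 3. $M$ is connected.}
In $\R^n_+$, the positive Robin function $p$ satisfies $Lp=m\kappa^2>0$. In $\B^n$, take $p=\rho+\beta w>0$ instead. It is a Robin function by the boundary values in Step 2, and since $\ho=0$,
\[
Lp=m(1-\kappa w+\kappa^2\rho+\beta\kappa)=\tfrac m2\big(|\nu-\kappa x|^2+(\kappa+\beta)^2+1-\beta^2\big)>0 .
\]
If $M$ were disconnected, we could multiply $p$ by a locally constant function to get a nonzero Robin function $u$ with zero mean. Then $\int_MuLu>0$, contrary to \eqref{stable}.

Thus $M$ lies on one sphere or hyperplane $S$. As $M\cap\Om$ is open and closed in the connected set $S\cap\Om$, we have $M=\overline{S\cap\Om}$. The contact angle is given by Theorem~\ref{taylor}.
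\end{proof}

\end{document}
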